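\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The values and the image of the $f$-invariant]{A closed formula for the $f$-invariant of the $\beta$-family, and its image at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\ge5$, Behrens and Laures expressed the $f$-invariant of $\beta_{i/j,k}$ through a modular form which is specified by the congruences it satisfies. We give a closed formula for this invariant, valid for all $i,j,k$ and all odd primes. We also describe the image of the $f$-invariant at every prime, including $2$ and $3$, by a congruence of level $\Gamma_0(\ell)$ for a single prime $\ell$. The description is correct in all weights precisely when $\ell$ is not a square modulo $2p$.
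\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The $e$-invariant of Adams \cite{Adams} maps the $1$-line of the Adams--Novikov spectral sequence to $\QQ/\ZZ$, and its image is governed by Bernoulli numbers. Its analog for the $2$-line is the $f$-invariant of Laures \cite{Laures}. This is a composite
$$ f:\Ext^{2,2t}_{BP_*BP}(BP_*,BP_*)\longrightarrow \Ext^{2,2t}_{\Gamma}(M,M)\xrightarrow{\ \iota^2\ }T_t, $$
where $(M,\Gamma)$ is the Hopf algebroid of an elliptic homology theory, and $T_t$ is a group of rational $q$-series modulo integral series, constants, and modular forms of weight $t$. One would like to know both the values of $f$ and its image.

At odd primes the $2$-line is generated by the elements $\beta_{i/j,k}$ of \cite{MRW}. For $p\ge5$, Behrens \cite{Behrens} attached to each of them a modular form $f_{i/j,k}$, characterized by congruences with forms for $\Gamma_0(\ell)$, where $\ell$ generates $\ZZ_p^\times$. Behrens and Laures \cite[Thm.~4.2]{BL} proved that
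$$ f(\beta_{i/j,k})=\frac{f_{i/j,k}}{p^kE_{p-1}^j}, $$
and so obtained an arithmetic description of the image of $\iota^2$. They found several of the forms $f_{i/j,k}$ by machine at $p=5$, and asked whether their results extend to the primes $2$ and $3$ \cite[Rmk.~1.2]{BL}.

Our first result evaluates the invariant in all cases. Let $p\ge5$ and put $\Theta=\bigl(\frac{-1}{p}\bigr)\Delta^{(p^2-1)/12}$. Write $i=sp^n$ with $p\nmid s$, and let $r=n-k+1$. We show in Theorem~\ref{thm:formula} that
$$ f(\beta_{i/j,k})=\frac{\Theta^i}{p^k}+\frac{s\,\Theta^{i-p^{r-1}}}{p^2}\Bigl(2E_{p-1}(q)-E_{p-1}(q^{p^{r-2}})-E_{p-1}(q^{p^{r-1}})\Bigr), $$
where the second term is omitted if $r\le1$. The same formula holds at $p=3$, with $\Theta$ and $E_{p-1}$ replaced by forms of level $2$.

Our second result answers the question of Behrens and Laures. At every prime $p$, the part of the image of $\iota^2$ which comes from $\beta$-elements consists of the classes $\varphi(q)/p^k$ such that, under suitable conditions on the weights,
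$$ \varphi(q^\ell)-\varphi(q)\equiv(\text{a form of weight $t$ and level $\Gamma_0(\ell)$})\pmod{p^k}. $$
Here $\ell$ may be any prime which does not divide $p$ or the level and is not a square modulo $2p$, and no other $\ell$ will do (Theorem~\ref{thm:image}). This is the whole image when $p$ is odd. When $p=2$ there is one further explicit generator. A bound on the weight of $\varphi$ then cuts out the image of $f$ itself (Corollary~\ref{cor:sphere}).

Several parts of the $\beta$-family have been treated before. Hornbostel and Naumann \cite{HN} computed $f(\beta_s)$, and $f(\beta_{s2^n/2^n})$ at $p=2$, using Artin--Schreier generators of the ring of divided congruences. Larson \cite{Larson} determined the forms $f_{i/j,1}$ at $p=5$. Ono \cite{Ono} proved Larson's conjecture that, for $p\ge5$, a power of $\Delta$ can serve as $f_{i/j,1}$ exactly when $j\le p^n$. Our formula supplies the remaining terms for every $p$, and covers $k>1$ and $p=3$. At $p=2$ the values of $f$ on the $\beta$-family were computed by von Bodecker \cite{vB}. Like him, we evaluate the chromatic generators on an elliptic formal group, where $v_3$ becomes decomposable.

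For the image we follow Behrens in comparing isogenies with the Morava stabilizer group. His argument uses the density theorem of Behrens and Lawson \cite{BehrensLawson}, and density fails at $p=2$. Behrens and Ormsby \cite{BO} nevertheless found, from explicit isogeny formulas in level one, that $\ell=3$ reproduces the $2$-primary $\beta$-pattern and $\ell=5$ does not. We decide the matter for all $\ell$.

\begin{remark}
Our results concern the $E_2$-term, and say nothing about which classes survive. In describing images we assume $t\ge4$. The only nonzero element of the $2$-line excluded by this is $\alpha_1^2$ at $p=2$.
\end{remark}

Section~\ref{sec:f} sets up the $f$-invariant at an arbitrary prime. Section~\ref{sec:isog} translates the congruence above into invariance under a subgroup of the stabilizer group, and computes the invariants at $p=2$. The image is determined in Section~\ref{sec:image}. The closed formula is proved in Section~\ref{sec:formula}, which depends only on Section~\ref{sec:f}. Section~\ref{sec:examples} contains examples.

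\section{The $f$-invariant}\label{sec:f}

Fix a prime $p$ and a level $N$ prime to $p$, with $N\ge2$ if $p=3$ and $N\ge3$ if $p=2$. A \emph{level structure} on an elliptic curve is an embedding of $\mu_N$. Let $M=\bigoplus_t M_t$ be the ring of modular forms for $\Gamma_1(N)$ over $\ZZ_{(p)}$, meromorphic at the cusps. Thus $\Spec M$ classifies elliptic curves with a level structure and a nowhere vanishing invariant differential. We grade everything by weight, which is half the topological degree. Put $\Lambda=\ZZ_{(p)}((q))$. The Tate curve $\GG_m/q^\ZZ$ gives the $q$-expansion $M\to\Lambda$, and the $q$-expansion principle says that $M_t/p^k\to\Lambda/p^k$ is injective. For $t\neq0$ let
$$ m(t)=\max\{m: a^t\equiv1\bmod p^m\text{ for all }a\in\ZZ_p^\times\}. $$

Choose a lift $v\in M_{p-1}$ of the Hasse invariant, so that $v(q)\equiv1\bmod p$. A $p$-typical coordinate on the formal group of the universal curve, compatible with the differential, gives a Landweber exact map $BP_*\to M$. We use Hazewinkel's generators. Since $\eta_R(v_1)=v_1+pt_1$, we may choose the coordinate so that $v_1\mapsto v$. The image of $v_2$ is a unit modulo $(p,v)$. Let $\Gamma=M\otimes_{BP_*}BP_*BP\otimes_{BP_*}M$, and write $H^s(X)_t=\Ext^{s,2t}_\Gamma(M,X)$.

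By the change of rings theorem of \cite{HS}, the map
$$ \Ext^*_{BP_*BP}(BP_*,X)\to H^*(M\otimes_{BP_*}X) $$
is an isomorphism for $X=BP_*\otimes\QQ$ and $X=v_1^{-1}BP_*/p^\infty$, and for $(p,v_1)$-power torsion comodules on which $v_2$ is invertible. In particular, for $t\ne0$,
$$ H^2(M)_t\cong H^1(M/p^\infty)_t,\qquad H^*(v^{-1}M/p^\infty)_t\cong H^*_c(\ZZ_p^\times,\QQ_p/\ZZ_p(t)). $$
The last group is cyclic of order $p^{m(t)}$ in degree $0$. In degree $1$ it vanishes for odd $p$ and has order $2$ for $p=2$. For $t\ge3$ its degree $0$ part comes from $\Ext^0(BP_*,BP_*/p^\infty)$; see \cite[Thm.~2.2 and \S4]{MRW}.

The formal group of the Tate curve is $\widehat\GG_m$, so its two pullbacks to $\Lambda\otimes\Lambda$ are strictly isomorphic. This gives a ring map $\Phi:\Gamma\to\Lambda\otimes\Lambda$ with $\Phi\eta_L(\varphi)=\varphi(q)\otimes1$ and $\Phi\eta_R(\varphi)=1\otimes\varphi(q)$. Let $q^0$ denote the constant term, and put $\rho=(q^0\otimes1)\Phi$. Then
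\begin{equation}\label{eq:rho}
\rho(\eta_R\varphi-\eta_L\varphi)=\varphi(q)-q^0(\varphi).
\end{equation}
Applying $\rho$ to $1$-cocycles in $\Gamma/p^\infty$ therefore defines
$$ \iota^2:H^2(M)_t\cong H^1(M/p^\infty)_t\longrightarrow T_t:=\Lambda_\QQ/(\Lambda+\QQ+(M_t)_\QQ). $$
The $f$-invariant is the composite of $\iota^2$ with $\Ext^{2,2t}_{BP_*BP}(BP_*,BP_*)\to H^2(M)_t$.

\begin{remark}
This is the construction of \cite[\S4]{BL}. The map $\iota^2$ takes values in the subgroup of $T_t$ represented by inhomogeneous sums of modular forms. In \cite{BL} that subgroup is further divided by $(M_0)_\QQ$, and our formulas pass to the quotient.
\end{remark}

An element of $(M/(p^\infty,v^\infty))_t$ is a fraction $g=\varphi/(p^kv^j)$ with $\varphi\in M_{t+j(p-1)}$. As $v(q)$ is invertible modulo $p^k$, it has a well defined class
$$ [g]=\frac{\varphi(q)}{p^kv(q)^j}\in T_t. $$
We can always arrange that $p^{k-1}\mid j$. Then $(p^k,v^j)$ is an invariant ideal and $[g]=\varphi(q)/p^k$. Let $\delta:H^0(M/(p^\infty,v^\infty))\to H^2(M)$ be the composite of the two connecting homomorphisms. The following lemma is the computation of \cite[\S4]{BL}; see \cite{vB} for $p=2$.

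\begin{lemma}\label{lem:qexp}
If $g$ is primitive of weight $t>0$, then $\iota^2\delta(g)=[g]$.
\end{lemma}

\begin{proof}
Lift $g$ to $\tilde g\in v^{-1}M/p^\infty$. The first connecting homomorphism sends $g$ to the cocycle $\eta_R\tilde g-\eta_L\tilde g\in\Gamma/p^\infty$. Modulo any power of $p$, the map $\Phi$ extends to $v^{-1}\Gamma$, so \eqref{eq:rho} applies to $\tilde g$.
\end{proof}

By \eqref{eq:rho}, a primitive element of $M/p^\infty$ has constant $q$-expansion. So for $t\ge3$ there is a primitive $\varepsilon_t\in M_t/p^\infty$, coming from $BP_*/p^\infty$, whose $q$-expansion is $p^{-m(t)}$. We write $\bar\alpha_t$ for the corresponding generator of the $1$-line.

\begin{lemma}\label{lem:inj}
For $t\ge4$, the map $g\mapsto[g]$ is injective on $(M/(p^\infty,v^\infty))_t$.
\end{lemma}

\begin{proof}
If $[g]=0$, then $g$ has a lift $\tilde g\in v^{-1}M/p^\infty$ with constant $q$-expansion, of order $p^k$ say. Write $\tilde g=\varphi/(p^kv^j)$ with $p^{k-1}\mid j$. Then $\varphi(q)$ is congruent to a unit of $\ZZ_{(p)}$ modulo $p^k$. By the theorem of Serre and Katz \cite[\S4.4]{Katz}, the weight $w$ of such a form satisfies $a^w\equiv1\bmod p^k$ for all $a\in\ZZ_p^\times$. Since $a^{j(p-1)}\equiv1\bmod p^k$, we get $k\le m(t)$. So $\tilde g$ is a multiple of $\varepsilon_t$, and $g=0$.
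\end{proof}

Define the \emph{$\beta$-part} of the image of $\iota^2$ to be
$$ I_t=\{[g]:g\in H^0(M/(p^\infty,v^\infty))_t\}. $$

\begin{lemma}\label{lem:alpha}
Let $t\ge4$. If $p$ is odd, the image of $\iota^2$ is $I_t$. If $p=2$, it is generated by $I_t$ and
$$ f(\alpha_1\bar\alpha_{t-1})=v(q)/2^{m(t-1)+1}. $$
\end{lemma}

\begin{proof}
There is an exact sequence
$$ H^0(M/(p^\infty,v^\infty))_t\to H^1(M/p^\infty)_t\to H^1_c(\ZZ_p^\times,\QQ_p/\ZZ_p(t)), $$
which settles the case of odd $p$. Let $p=2$ and $m=m(t-1)$. The product $\alpha_1\bar\alpha_{t-1}$ corresponds to the cocycle $\frac12(\eta_Rv-\eta_Lv)\,\eta_R\varepsilon_{t-1}$. The map $\rho$ sends it to $v(q)/2^{m+1}$ plus a constant. Its image in the last group, which has order $2$, is $a\mapsto(a-1)/2^{m+1}$.

Suppose this is the coboundary $a\mapsto(a^t-1)c$. If $t$ is even, then $m=1$ and $a=-1$ gives a contradiction. If $t$ is odd, $a=-1$ gives $2c=2^{-m}$. Then $a=5$ gives $2^{m+1}\mid5^{t-1}-1$, which is false. So the class is nonzero.
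\end{proof}

Products of $\alpha$-elements are treated more generally in \cite{vBprod}.

\section{Isogenies and the stabilizer group}\label{sec:isog}

Let $\ell\nmid pN$ be a prime, and let $M(\ell)$ be the ring of meromorphic modular forms for $\Gamma_1(N)\cap\Gamma_0(\ell)$ over $\ZZ_{(p)}$. Its spectrum classifies isogenies $\psi:C\to C'$ of degree $\ell$, with level structures and differentials on $C$ and $C'$ which correspond under $\psi$. Source and target give finite \'etale maps $\sigma,\tau:M\to M(\ell)$. The $q$-expansion on $M(\ell)$ is evaluation on the isogeny $\GG_m/q^{\ell\ZZ}\to\GG_m/q^\ZZ$ induced by the identity of $\GG_m$. Hence $\sigma\varphi$ and $\tau\varphi$ have $q$-expansions $\varphi(q^\ell)$ and $\varphi(q)$.

Let $J=(p^k,v^j)$ with $p^{k-1}\mid j$, and let $w=t+j(p-1)$ with $t>0$. Since $\psi$ induces a strict isomorphism of formal group laws, $\sigma(v^j)\equiv\tau(v^j)\bmod p^k$. By the $q$-expansion principle, a form $\varphi\in M_w$ satisfies $\sigma\varphi\equiv\tau\varphi\bmod J$ if and only if
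\begin{equation}\label{eq:cong}
\varphi(q^\ell)-\varphi(q)\equiv h(q)\pmod{p^k}\quad\text{for some }h\in M(\ell)_t.
\end{equation}
Let $Z_\ell(J)_w\subset(M/J)_w$ be the group of solutions. The strict isomorphism also shows that $H^0(M/J)_w\subset Z_\ell(J)_w$.

Fix a supersingular curve $C_0$ over $\overline\FF_p$ with a level structure, and put $\WW=W(\overline\FF_p)$. Let $R=\WW[[u_1]][u^{\pm1}]$ be the graded Lubin--Tate ring of $\widehat C_0$. The Serre--Tate theorem gives a map $M\to R$. The group $G=\Aut(\widehat C_0)$ acts on $R$. It is the unit group of the maximal order $\mc O$ in the quaternion division algebra over $\QQ_p$, and its center $\ZZ_p^\times$ acts on $R_w$ through the $w$th power character. Morava's change of rings theorem \cite{Devinatz} gives
\begin{equation}\label{eq:morava}
\WW\otimes H^0(M/J)_w\cong(R_w/J)^G.
\end{equation}
In terms of the reduced norm, which maps $G$ onto $\ZZ_p^\times$, define
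$$ G_\ell=\{\gamma\in G:\Nrd\gamma\in\ell^\ZZ\cdot(\ZZ_p^\times)^2\}. $$
The next proposition adapts the method of \cite{Behrens,BehrensLawson} to level $N$.

\begin{prop}\label{prop:isog}
If $k\le m(t)$, the map $M\to R$ induces an isomorphism
$$ \WW\otimes Z_\ell(J)_w\cong(R_w/J)^{G_\ell}. $$
\end{prop}

\begin{proof}
The ideal $J$ defines an infinitesimal neighborhood of the supersingular locus. By Serre--Tate, an element of $\WW\otimes(M/J)_w$ is a family $(\varphi_C)$ which is compatible with isomorphisms. Here $C$ runs over supersingular curves with level structure over $\overline\FF_p$, and $\varphi_C$ has weight $w$ in the Lubin--Tate ring of $\widehat C$ modulo $J$. Since $\sigma$ is \'etale, $M(\ell)/J$ has a similar description. The family lies in $\WW\otimes Z_\ell(J)_w$ exactly when each $\ell$-isogeny $C\to C'$ preserving level structures carries $\varphi_C$ to $\varphi_{C'}$.

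These isogenies and the isomorphisms generate a groupoid $\mc G$. It consists of all quasi-isogenies which preserve level structures and are isomorphisms on $r$-divisible groups for every prime $r\ne\ell$. Indeed, such a quasi-isogeny is $\ell^{-e}\psi$, where $\ell^e\equiv1\bmod N$ and $\psi$ is an isogeny of $\ell$-power degree. Both $\psi$ and $\ell^e$ factor into $\ell$-isogenies.

We claim that $\mc G$ is connected, and that the closure of $\Aut_{\mc G}(C_0)$ in $G$ is $\Nrd^{-1}(\overline{\ell^\ZZ})$. The algebra $\mathbb B=\End(C_0)\otimes\QQ$ is ramified exactly at $p$ and $\infty$. Given $C$, choose a quasi-isogeny $h:C_0\to C$ and an integer $e$. For each prime $r\neq\ell$ choose an isomorphism $\kappa_r:C_0[r^\infty]\to C[r^\infty]$ of degree $\ell^e\in\ZZ_r^\times$ which preserves level structures. This is possible because the level-preserving automorphisms of $C_0[r^\infty]$ have all units as reduced norms. The component $\kappa_p$ is arbitrary subject to its degree.

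Now $h^{-1}\kappa$ is a finite idele of $\mathbb B$ away from $\ell$, and its reduced norm is the positive rational number $\ell^e/\deg h$. By the Hasse--Schilling theorem, some $b\in\mathbb B^\times$ has this norm. Since $\mathbb B$ is split at $\ell$, strong approximation gives $b_1\in\mathbb B$ of norm $1$ arbitrarily close to $b^{-1}h^{-1}\kappa$. (See \cite[Chs.~14, 28, 42]{Voight} for these facts.) Then $hbb_1$ is a morphism of $\mc G$, arbitrarily close to $\kappa_p$ at $p$. As all morphisms of $\mc G$ have degree in $\ell^\ZZ$, the claim follows.

Thus $\varphi\mapsto\varphi_{C_0}$ identifies $\WW\otimes Z_\ell(J)_w$ with the invariants of $\Nrd^{-1}(\overline{\ell^\ZZ})$ in $R_w/J$. This subgroup and the center generate $G_\ell$. The center acts trivially, because $k\le m(t)$ and $p^{k-1}\mid j$.
\end{proof}

If $p$ is odd and $\ell$ is not a square modulo $p$, then $G_\ell=G$. If $p=2$, then $G_\ell$ is always a proper subgroup, and a separate argument is needed.

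\subsection*{The prime $2$}

\begin{prop}\label{prop:two}
Let $p=2$ and $\ell\equiv3\bmod4$. For $t>0$, the groups $G_\ell$ and $G$ have the same invariants in $(R/(2^\infty,v_1^\infty))_t$.
\end{prop}

The generators which appear in the proof are those of Miller--Ravenel--Wilson \cite{MRW} and Shimomura \cite{Shimomura}. The point is that the obstructions to dividing them further remain independent on $G_\ell$.

We use the coordinate over $R$ for which $v_1=u_1u^{-1}$, $v_2=u^{-3}$, and $v_n=0$ for $n\ge3$. This changes $v_1$ only by a multiple of $2$. Write $dx$ for the function $\gamma\mapsto\gamma x-x$ on $G$, and regard the $t_n$ as functions $G\to R$. The formulas for $\eta_R$ \cite[\S4.3]{Ravenel} give
\begin{gather}
dv_1=2t_1,\qquad \xi:=dv_2=2t_2-5v_1t_1^2-3v_1^2t_1-4t_1^3,\notag\\
t_1^4\equiv v_2t_1+v_1v_2^{-1}t_2^2\bmod(2,v_1^2),\qquad t_2^4\equiv v_2^3t_2\bmod(2,v_1).\label{eq:rel}
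\end{gather}
Put $\zeta=v_2^{-1}(t_2+t_1^3)+v_2^{-2}t_2^2$. Then $\zeta^2\equiv\zeta\bmod(2,v_1)$.

Let $\Pi$ be a uniformizer of $\mc O$ with $\Pi^2=2$, and put $S=1+\Pi\mc O$. Then $G=S\rtimes\mu_3$ and $\mu_3\subset G_\ell$. The group $S$ acts trivially on $K=R/(2,v_1)=\overline\FF_2[u^{\pm1}]$, so
$$ K^{G_\ell}=K^G=\overline\FF_2[v_2^{\pm1}]. $$
Write $\gamma\in S$ as $1+\gamma_1\Pi+\gamma_2\Pi^2+\cdots$ with Teichm\"uller digits. Up to powers of $u$, the $K$-valued functions $t_1$, $t_1^2$ and $\zeta$ on $S$ are $\gamma_1$, $\gamma_1^2$ and $\gamma_2+\gamma_2^2+\gamma_1^3$. In particular
\begin{equation}\label{eq:norm}
\Nrd\gamma\equiv1+2\zeta(\gamma)\pmod4.
\end{equation}
If $\ell\equiv3\bmod4$, then $G_\ell\cap S$ maps onto $S/(1+4\mc O)$, because $\Nrd(1+4\mc O)=1+4\ZZ_2$. Restricting to $G_\ell\cap S$, where coboundaries vanish, we see that
\begin{equation}\label{eq:indep}
\text{the classes }v_2^et_1,\ v_2^et_1^2,\ v_2^e\zeta\ (e\in\ZZ)\text{ are independent in }H^1(G_\ell,K).
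\end{equation}

In this subsection let
$$ x_0=v_2,\quad x_1=v_2^2,\quad x_2=v_2^4-v_1^3v_2^3,\quad x_n=x_{n-1}^2\ \ (n\ge3), $$
and let $a_0=1$, $a_1=2$, and $a_n=3\cdot2^{n-1}$ for $n\ge2$.

\begin{lemma}\label{lem:dx}
The following congruences hold.
\begin{enumerate}
\item[(a)] $dx_n\equiv v_1^{a_n}c_n\bmod(2,v_1^{a_n+1})$, where $c_0=t_1^2$, $c_1=v_2t_1$, and $c_n=v_2^{2^{n-1}}\zeta$ for $n\ge2$.
\item[(b)] $dx_2\equiv0\bmod(8,v_1^2)$.
\item[(c)] $dx_r\equiv2(v_1v_2)^b\zeta\bmod(4,v_1^{b+1})$, where $r\ge2$ and $b=3\cdot2^{r-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cases $n=0,1$ are immediate from \eqref{eq:rel}. Modulo $(2,v_1^7)$,
\begin{align*}
d(v_2^4)&\equiv v_1^4t_1^8\equiv v_1^4v_2^2t_1^2+v_1^6v_2^{-2}t_2^4,\\
d(v_1^3v_2^3)&\equiv v_1^3(v_2^2\xi+v_2\xi^2+\xi^3)\equiv v_1^4v_2^2t_1^2+v_1^6(t_2^2+t_1^6).
\end{align*}
So $dx_2\equiv v_1^6v_2^2\zeta^2$. The cases $n>2$ follow by squaring.

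(b) Modulo $(8,v_1^2)$, the element $\xi^2$ is divisible by $4$. Both $d(v_2^4)$ and $d(v_1^3v_2^3)$ reduce to $4v_1v_2^3t_1^2$.

(c) Modulo $(4,v_1^4)$,
\begin{align*}
d(v_2^4)&\equiv2v_1^2v_2^2t_1^4\equiv2v_1^2v_2^3t_1+2v_1^3v_2t_2^2,\\
d(v_1^3v_2^3)&\equiv2v_1^2v_2^3t_1+2v_1^3v_2^2(t_2+t_1^3).
\end{align*}
This is the case $r=2$. For $r\ge3$, apply (a) to $dx_r=2x_{r-1}dx_{r-1}+(dx_{r-1})^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
For $i=s2^n$ with $s$ odd, put $X_i=x_n^s$.

\emph{Step 1: elements of order $2$.} Let $U=R/(2,v_1^\infty)$. Let $\partial:U^{G_\ell}\to H^1(G_\ell,K)$ be the connecting map of $0\to K\to U\xrightarrow{v_1}U\to0$. By Lemma~\ref{lem:dx}(a), the elements $1/v_1^j$ and $X_i/v_1^j$ $(1\le j\le a_n)$ are $G$-invariant, and $\partial(X_i/v_1^{a_n})=v_2^{i-2^n}c_n$. These classes are
\begin{equation}\label{eq:list}
v_2^et_1^2\ \ (e\text{ even}),\qquad v_2^et_1\ \ (e\equiv1\bmod4),\qquad v_2^e\zeta\ \ (e=2^{n-1}(2s-1),\ n\ge2).
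\end{equation}
They are independent by \eqref{eq:indep}.

Suppose $x\in U^{G_\ell}$ and $v_1x$ lies in the span of the listed invariants. Then $v_1x=v_1x'+\sum\lambda_iX_i/v_1^{a_n}$ with $x'$ in that span. Applying $\partial$ shows that all $\lambda_i$ vanish. So $x-x'\in K^{G_\ell}/v_1$, which also lies in the span. By induction on the order of the pole, the listed invariants span $U^{G_\ell}$. Hence the classes \eqref{eq:list} span the image of $\partial$.

Let $A=(R/(2^\infty,v_1^\infty))_t$. The center lies in $G_\ell$, so $2^{m(t)}$ kills $A^{G_\ell}$. If $t$ is odd, then $m(t)=1$ and we are done. From now on $t$ is even, so $m:=m(t)=\nu_2(t)+2$. The $2$-torsion of $A^{G_\ell}$ has the basis $X_i/(2v_1^j)$, where $3i-j=t$ and $1\le j\le a_n$.

\emph{Step 2: dividing by $2$.} Let $\partial':A^{G_\ell}\to H^1(G_\ell,U)$ be the connecting map for multiplication by $2$. Say that $z$ has \emph{leading term} $c$ if $\partial'z$ is represented by a cocycle $(c+v_1c')/v_1^l$ with $l\ge1$. For each basis element we construct $z_i\in A^G$, some multiple of which is $X_i/(2v_1^j)$. We show that $z_i$ has order $2^m$, or else we find its leading term.

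If $n=0$, then $j=1$. Take $z_i=v_2^i/(2v_1)$. We have
$$ d\Bigl(\frac{v_2^i}{4v_1}\Bigr)=\frac{v_2^it_1}{2v_1^2}+\frac{v_2^{i-1}(t_2+t_1^3)}{2v_1}. $$
For $i\equiv3\bmod4$ we take the leading term $v_2^it_1$. For $i\equiv1\bmod4$ we add $v_2^{i+1}/(2v_1^4)$ to the lift $v_2^i/(4v_1)$. Its coboundary is $v_2^{i-1}t_1^4/(2v_1^2)$, so by \eqref{eq:rel} the leading term becomes $v_2^i\zeta$.

If $n=1$, then $j=2$. Take $z_i=v_2^i/(2v_1^2)$. The element $v_1^2$ is invariant modulo $4$, and $d(v_2^i)\equiv2v_1v_2^{i-1}t_1^2\bmod(4,v_1^2)$. So the leading term is $v_2^{i-1}t_1^2$.

Let $n\ge2$. Then $j$ is even. Put $e=\nu_2(j)$, and note that $m=e+2$ if $e<n$. The element $v_1^2-4v_2/v_1$ is invariant modulo $8$. Hence $y=(v_1^2-4v_2/v_1)^{j/2}$ is invariant modulo $2^{e+2}$, and
$$ y^{-1}\equiv v_1^{-j}+2jv_2v_1^{-j-3}\pmod{2^{e+2}}. $$
If $j=2$, then $m=3$, and $z_i=X_i/(8y)$ is $G$-invariant by Lemma~\ref{lem:dx}(a),(b).

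If $j\ge4$, define $r$ by $3\cdot2^{r-2}<j\le3\cdot2^{r-1}$, so that $2\le r\le n$. Put $b=3\cdot2^{r-2}$ and $k=n-r+1$. Then $X_i=x_r^{s2^{k-1}}$, so Lemma~\ref{lem:dx}(a) gives $dX_i\equiv0\bmod(2^k,v_1^j)$. When $k\ge2$ it also gives $dX_i\equiv0\bmod(2,v_1^{j+3})$, since $2a_r\ge j+3$. Therefore
$$ d\bigl(X_i/(2^ly)\bigr)=dX_i/(2^lv_1^j) $$
for $l\le e+1$, and also for $l=e+2$ if $k\ge2$.

If $k\ge e+2$, then $e<n$, and $z_i=X_i/(2^my)$ is $G$-invariant. If $k\le e+1$, take $z_i=X_i/(2^ky)$. The last display applies with $l=k$ and $l=k+1$. Raising Lemma~\ref{lem:dx}(c) to the power $s2^{k-1}$ gives
$$ dX_i\equiv2^kv_1^bv_2^{i-2^{r-2}}\zeta\pmod{(2^{k+1},v_1^{b+1})}. $$
As $b<j$, the leading term is $v_2^{i-2^{r-2}}\zeta$.

\emph{Step 3: independence.} The leading terms we have found are
$$ v_2^it_1\ (i\equiv3\bmod4),\quad v_2^i\zeta\ (i\equiv1\bmod4),\quad v_2^{i-1}t_1^2\ (i\equiv2\bmod4),\quad v_2^{i-2^{r-2}}\zeta. $$
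In the last family the exponent is $2^{r-2}$ times an integer congruent to $3$ modulo $4$, so it determines $r$ and $i$. These terms are thus distinct from each other and from the classes \eqref{eq:list}. By \eqref{eq:indep} they are independent modulo the image of $\partial$, which is the kernel of $H^1(G_\ell,K)\to H^1(G_\ell,U)$. It follows that the classes $\partial'z_i$, for $z_i$ of order less than $2^m$, are independent. Indeed, multiplying a relation among them by $v_1^{l-1}$, where $l$ is the largest pole order occurring, would give a relation among leading terms.

The group $P=\bigoplus\WW z_i\subset A^G$ contains the $2$-torsion of $A^{G_\ell}$. Suppose $x\in A^{G_\ell}$ and $2x=\sum\lambda_iz_i\in P$. Since $2^mx=0$, the coefficient $\lambda_i$ is even when $z_i$ has order $2^m$. Since $\partial'(2x)=0$, the other coefficients are even too. So $x$ differs from an element of $P$ by $2$-torsion, and $x\in P$. By induction on the order, $A^{G_\ell}=P\subset A^G$.
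\end{proof}

\section{The image of the $f$-invariant}\label{sec:image}

Let $\mc B_t(\ell)\subset T_t$ consist of $0$ and the classes $\varphi(q)/p^k$ such that
\begin{enumerate}
\item $1\le k\le m(t)$,
\item $\varphi\in M_{t+j(p-1)}$ for some $j\ge1$ divisible by $p^{k-1}$,
\item $\varphi$ satisfies the congruence \eqref{eq:cong}.
\end{enumerate}

\begin{thm}\label{thm:image}
Let $p$ be any prime, let $N$ be as in Section~\ref{sec:f}, and let $\ell\nmid pN$ be a prime.
\begin{enumerate}
\item[(a)] Suppose $\ell$ is not a square modulo $2p$. Then $I_t=\mc B_t(\ell)$ for all $t\ge4$. The image of $\iota^2$ is $\mc B_t(\ell)$ if $p$ is odd, and is generated by $\mc B_t(\ell)$ and $v(q)/2^{m(t-1)+1}$ if $p=2$.
\item[(b)] If $\ell$ is a square modulo $2p$, then $I_t\subsetneq\mc B_t(\ell)$ for some $t\ge4$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $I_t\subset\mc B_t(\ell)$ for every $\ell$. Write a primitive $g$ of order $p^k>1$ as $\varphi/(p^kv^j)$ with $p^{k-1}\mid j$. Then $\varphi\in H^0(M/J)_w\subset Z_\ell(J)_w$. By \eqref{eq:morava}, its image in $R_w/J$ has order $p^k$ and is fixed by the center. Hence $k\le m(t)$, and $[g]\in\mc B_t(\ell)$.

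(a) Let $\varphi$ satisfy (1)--(3). We have $(R_w/J)^{G_\ell}=(R_w/J)^G$. For odd $p$ this is because $G_\ell=G$. For $p=2$ it follows from Proposition~\ref{prop:two}, since $R_w/J$ embeds equivariantly in $(R/(2^\infty,v_1^\infty))_t$. By \eqref{eq:morava} and Proposition~\ref{prop:isog}, the inclusion $H^0(M/J)_w\subset Z_\ell(J)_w$ becomes an equality after tensoring with the faithfully flat ring $\WW$. So it is an equality, and $\varphi/(p^kv^j)$ is primitive. The last assertion is Lemma~\ref{lem:alpha}.

(b) For odd $p$, take $J=(p,v)$ and a large $w\equiv(p^2-1)/2\bmod(p^2-1)$. Then $G$ acts on $R_w/J$ through the Legendre symbol of the reduced norm. This character is nontrivial on $G$ and trivial on $G_\ell$. For $p=2$, take $J=(2,v^7)$ and $w=12$, so that $t=5$. By Lemma~\ref{lem:dx}(a) and \eqref{eq:norm}, the element $x_2\in R_w/J$ is fixed by $G_\ell$ but not by $G$. In both cases $m(t)\ge1$, and Proposition~\ref{prop:isog} gives some $\varphi\in Z_\ell(J)_w$ which is not primitive. By Lemma~\ref{lem:inj}, $\varphi(q)/p\notin I_t$.
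\end{proof}

Not every class in $I_t$ comes from the $2$-line of the sphere. To say which do, we recall the structure of that line. For odd $p$, define elements of $v_2^{-1}BP_*$ by
\begin{equation}\label{eq:xn}
\begin{aligned}
x_0&=v_2,\qquad x_1=x_0^p-v_1^pv_2^{-1}v_3,\\
x_2&=x_1^p-v_1^{p^2-1}v_2^{p^2-p+1}-v_1^{p^2+p-1}v_2^{p^2-2p}v_3,\\
x_n&=x_{n-1}^p-2v_1^{(p+1)(p^{n-1}-1)}v_2^{p^n-p^{n-1}+1}\qquad(n\ge3).
\end{aligned}
\end{equation}
Let $a_0=1$, and $a_n=p^n+p^{n-1}-1$ for $n\ge1$. By \cite[Thms.~2.6, 6.1]{MRW}, the primitives of positive weight in $v_2^{-1}BP_*/(p^\infty,v_1^\infty)$ are generated by
\begin{equation}\label{eq:gens}
g_{i/j,k}=\frac{x_n^s}{p^kv_1^j},\qquad i=sp^n>0,\quad p\nmid s,\quad 1\le k\le n+1,\quad p^{k-1}\mid j,\quad 1\le j\le a_{n-k+1}.
\end{equation}
Call $g_{i/j,k}$ \emph{exceptional} if $j>i$; this forces $s=k=1$. The other generators lie in $BP_*/(p^\infty,v_1^\infty)$, and their images $\beta_{i/j,k}=\delta(g_{i/j,k})$ generate the $2$-line.

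For $p=2$, Shimomura \cite{Shimomura} (see also the summary in \cite[\S1]{vB}) proves the same statements with the following changes. The $x_n$ and $a_n$ are replaced by their $2$-primary versions. There are additional generators $x_n^s/(2^{\nu_2(j)+2}y)$ for certain even $j<i$, with $y$ as in the proof of Proposition~\ref{prop:two}; they are killed by $v_1^{j+3}$. They lie in $BP_*/(2^\infty,v_1^\infty)$ unless $(i,j)=(4,2)$, in which case only twice the generator does. Finally, for $t\ge4$ the $2$-line has the further generator $\alpha_1\bar\alpha_{t-1}$.

\begin{cor}\label{cor:sphere}
Let $t\ge4$, and suppose $\ell\nmid pN$ is not a square modulo $2p$. Let $\mc B_t^0(\ell)$ be the group of classes in $\mc B_t(\ell)$ which can be written as $\varphi(q)/(p^kv(q)^j)$ with $\varphi\in M_{t+j(p-1)}$ and
$$ t+j(p-1)\le\Bigl(1+\frac1p\Bigr)t. $$
For odd $p$, the image of $f$ in weight $t$ is $\mc B^0_t(\ell)$. For $p=2$ it is generated by $\mc B^0_t(\ell)$ and $v(q)/2^{m(t-1)+1}$, except that $\mc B^0_{10}(\ell)$ must be replaced by $2\mc B^0_{10}(\ell)$.
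\end{cor}

\begin{proof}
Let $j_0=\lfloor t/(p(p-1))\rfloor$. By Theorem~\ref{thm:image} and Lemma~\ref{lem:inj}, $\mc B_t^0(\ell)$ consists of the $[g]$ with $g$ primitive and $v^{j_0}g=0$. A generator with indices $i,j$ has weight $t=(p-1)(i(p+1)-j)$, so $j\le j_0$ if and only if $j\le i$. Thus the nonexceptional $g_{i/j,k}$ are killed by $v^{j_0}$. So are the additional generators at $p=2$, since $j+2\le i$ implies $j+3\le j_0$.

The exceptional generators of weight $t$ have order $p$. Since $x_n$ is a unit modulo $(p,v)$, they have poles of distinct orders $j>j_0$. Hence no nontrivial combination of them is killed by $v^{j_0}$, and $\mc B^0_t(\ell)$ is spanned by the classes of the other generators. Now apply Lemmas~\ref{lem:qexp} and \ref{lem:alpha}. In weight $10$ at $p=2$, the only pair of indices is $(i,j)=(4,2)$.
\end{proof}

\section{The $f$-invariant of $\beta_{i/j,k}$}\label{sec:formula}

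In this section $p$ is odd. We make the following choices, in which $E_w$ is the Eisenstein series with constant term $1$:
$$
\begin{array}{llll}
p\ge5:\quad& N=1,\quad& v=E_{p-1},& \Theta=\bigl(\tfrac{-1}{p}\bigr)\Delta^{(p^2-1)/12};\\[4pt]
p=3:& N=2,& v=2E_2(q^2)-E_2(q),\quad& \Theta=q\prod_{n\ge1}(1-q^n)^8(1-q^{2n})^8.
\end{array}
$$
In both cases $\Theta\in M_{p^2-1}$. We continue to write $v_2,v_3$ for their images in $M$.

\begin{thm}\label{thm:formula}
Let $i=sp^n$, $j$ and $k$ be as in \eqref{eq:gens}, with $j\le i$, and put $r=n-k+1$. If $r\le1$, then $f(\beta_{i/j,k})=\Theta^i/p^k$. If $r\ge2$, then
$$ f(\beta_{i/j,k})=\frac{\Theta^i}{p^k}+\frac{s\,\Theta^{i-p^{r-1}}}{p^2}\Bigl(2v(q)-v(q^{p^{r-2}})-v(q^{p^{r-1}})\Bigr). $$
For $j>i$, the same expression gives $\iota^2\delta(g_{i/j,k})$.
\end{thm}

The proof rests on three facts about $v_2$ and $v_3$. Put $\lambda(q)=(v(q)-1)/p$. The first fact is an Artin--Schreier relation of the kind used in \cite{HN}. The second sharpens a congruence of Gross and Landweber.

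\begin{lemma}\label{lem:v2v3}
With the choices above:
\begin{enumerate}
\item[(a)] $v_2(q)\equiv\lambda(q^p)-\lambda(q)\pmod p$.
\item[(b)] $v_2\equiv\Theta\pmod{(p,v^2)}$.
\item[(c)] $v_3\equiv0\pmod{(p,v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over $\Lambda$, our formal group law is strictly isomorphic to the $p$-typical multiplicative law, for which $v_1=1$ and $v_2=0$. This gives a map $BP_*BP\to\Lambda$ with $v_1\mapsto1$, $v_2\mapsto0$ and $\eta_R(v_n)\mapsto v_n(q)$. From $\eta_R(v_1)=v_1+pt_1$ we get $t_1\mapsto\lambda$. Now use
$$ \eta_R(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1\pmod p. $$
In particular, $v_2\bmod p$ depends only on $v$, and not otherwise on the coordinate.

(b) Let $p=3$. The curve $y^2=x^3+Ax^2+Bx$ is defined over the ring $\ZZ_{(3)}[A,B]$ of holomorphic forms. This ring contains $v$, so we may choose the coordinate over it, and $v_2\bmod 3$ is holomorphic. As $v=1+24q+24q^2+\cdots$, part (a) gives $v_2(q)\equiv q+q^2\equiv\Theta(q)\bmod(3,q^3)$. The Sturm bound for weight $8$ and level $2$ is $2$, so $v_2\equiv\Theta\bmod3$.

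Let $p\ge5$. The congruence $v_2\equiv\Theta\bmod(p,v)$ is the theorem of Gross and Landweber \cite{Landweber}; see also \cite[(0.1)]{Baker}. By von Staudt--Clausen, $\lambda\equiv-2\sum_{n\ge1}\sigma_{p-2}(n)q^n\bmod p$. With $\theta=q\,d/dq$, part (a) therefore reads
\begin{equation}\label{eq:v2q}
v_2(q)\equiv2\sum_{p\nmid n}\sigma_{p-2}(n)q^n\equiv-\tfrac1{12}\theta^{p-2}E_2\pmod p.
\end{equation}
By Ramanujan's differential equations, the right side equals $\sum_{e=0}^{p-1}F_eE_2^e$, where $F_e$ is a $p$-integral holomorphic form of level one and weight $2(p-1-e)$. So $F_{p-1}$ is a constant $c$, and $F_{p-2}=0$. Since $E_2\equiv E_{p+1}\bmod p$, the $q$-expansion principle gives $v_2\equiv\sum_eF_eE_{p+1}^ev^{p-1-e}\bmod p$. Thus
$$ v_2\equiv cE_{p+1}^{p-1}\pmod{(p,v^2)}. $$
In particular $E_{p+1}$ is a unit modulo $(p,v)$.

Let $\vartheta$ be the derivation of $M/p$ given in weight $w$ by $12\theta-wE_2$. It satisfies $\vartheta v=E_{p+1}$, $\vartheta E_{p+1}=-E_4v$ and $\vartheta\Delta=0$ \cite[\S3]{SD}. Hence $\vartheta(v_2-\Theta)\in(v)$. Writing $v_2-\Theta=vF$ in $M/p$, we find $E_{p+1}F\in(v)$, and so $F\in(v)$.

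(c) For $p=3$ we have $M/(3,v)=\FF_3[B^{\pm1}]$ with $B$ of weight $4$, while $v_3$ has weight $26$. For $p\ge5$ the ring $M/(p,v)$ is reduced, because the Hasse invariant has simple zeros. So it suffices to evaluate the homogeneous element $v_3$ on each supersingular curve, with any one differential. Such a curve has a model over $\FF_{p^2}$ whose Frobenius endomorphism is $-p$. Take a differential defined over $\FF_{p^2}$. The resulting $p$-typical law has $[-p](x)=x^{p^2}$, so $[p](x)=-x^{p^2}$. Comparison with $[p](x)=\sum^Fv_nx^{p^n}$ gives $v_2=-1$ and $v_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We compute the image of $x_n^s$ in $M/(p^k,v^j)$, where $v_2$ is invertible. By \eqref{eq:xn}, $x_{e+1}-x_e^p$ is divisible by $v_1^{a_e}$ for all $e\ge0$. Since $j\le a_r$, we have
\begin{equation}\label{eq:power}
x_n^s=x_r^{sp^{k-1}}\quad\text{in }M/(p^k,v^j).
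\end{equation}
In a $\ZZ/p^k$-algebra, the $p^{k-1}$st power of an element depends only on its residue modulo $p$. So we need $x_r$ only modulo $(p,v^{a_r})$. If $r\le1$, then $x_r\equiv v_2^{p^r}\equiv\Theta^{p^r}$ modulo this ideal. Hence $x_n^s=\Theta^i$, and Lemma~\ref{lem:qexp} finishes the proof in this case.

For $r\ge2$, define
$$ Y_r=v^{p^r-p^{r-2}}v_2^{p^{r-2}}+2\sum_{e=0}^{r-3}v^{(p+1)(p^{r-1}-p^e)}v_2^{p^e}. $$
We claim that
\begin{equation}\label{eq:xr}
x_r\equiv v_2^{p^r}-v_2^{p^r-p^{r-1}}Y_r\pmod{(p,v^{p^r+p^{r-1}})}.
\end{equation}
By Lemma~\ref{lem:v2v3}(c), $x_1\equiv v_2^p\bmod(p,v^{p+1})$, and the last term of $x_2$ lies in $(p,v^{p^2+p})$. This is the case $r=2$. The general case follows from \eqref{eq:xn} by induction, because
$$ Y_r\equiv Y_{r-1}^p+2v^{(p+1)(p^{r-1}-1)}v_2\pmod p. $$

By Lemma~\ref{lem:v2v3}(b), $v_2^{p^e}\equiv\Theta^{p^e}\bmod(p,v^{2p^e})$ for all $e$. Also, $Y_r$ is divisible by $v^{p^r-p^{r-2}}$. Each of the numbers
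$$ 2p^r,\qquad 2p^{r-1}+p^r-p^{r-2},\qquad 2(p^r-p^{r-2}) $$
exceeds $a_r$. The first two show that \eqref{eq:xr} implies
$$ x_r\equiv\Theta^{p^r}-\Theta^{p^r-p^{r-1}}Y_r\pmod{(p,v^{a_r})}. $$
The third shows that $Y_r^2=0$ in $M/(p^k,v^j)$. So \eqref{eq:power} and the binomial theorem give
\begin{equation}\label{eq:form}
x_n^s=\Theta^i-sp^{k-1}\Theta^{i-p^{r-1}}Y_r\quad\text{in }M/(p^k,v^j).
\end{equation}

It remains to find $Y_r(q)$ modulo $p$. We have $v(q)\equiv1$, and Lemma~\ref{lem:v2v3}(a) gives $v_2(q)^{p^e}\equiv\lambda(q^{p^{e+1}})-\lambda(q^{p^e})$. The sums telescope:
$$ Y_r(q)\equiv\sum_{e=0}^{r-2}v_2(q)^{p^e}+\sum_{e=0}^{r-3}v_2(q)^{p^e}\equiv\lambda(q^{p^{r-1}})+\lambda(q^{p^{r-2}})-2\lambda(q). $$
Substitute this in \eqref{eq:form}, divide by $p^k$, and apply Lemma~\ref{lem:qexp}.
\end{proof}

\begin{remark}
For $p\ge5$, the right side of \eqref{eq:form} is Behrens' form $f_{i/j,k}$ modulo $(p^k,E_{p-1}^j)$. Its second term vanishes if $j\le p^r-p^{r-2}$. In the larger range $j\le p^r$, the fraction $v_2^i/(p^kv_1^j)$ is already primitive, and is often used to define $\beta_{i/j,k}$. By Lemma~\ref{lem:v2v3}(b), its $f$-invariant is $\Theta^i/p^k$. For $k=1$, this accounts for the pure powers of $\Delta$ in \cite{Larson,Ono}.
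\end{remark}

\section{Examples at $p=3$, $5$ and $7$}\label{sec:examples}

We write $\varphi_{i/j,k}$ for the right side of \eqref{eq:form}, or for $\Theta^i$ if $r\le1$.

At $p=5$ we have $\Theta=\Delta^2$, and \eqref{eq:v2q} gives $v_2\equiv\Delta^2+2\Delta E_4^3$. Hence
$$ \varphi_{25/29,1}\equiv\Delta^{50}+4\Delta^{42}E_4^{24}+3\Delta^{41}E_4^{27}\pmod5,\qquad\varphi_{25/5,2}=\Delta^{50}. $$
These are the forms found by machine in \cite[\S5]{BL}. An element of order $25$ with a nontrivial second term is $\beta_{625/145,2}$, for which
$$ f(\beta_{625/145,2})=\frac{\Delta^{1250}+\Delta^{1200}\bigl(2E_4(q)-E_4(q^5)-E_4(q^{25})\bigr)}{25}. $$

At $p=7$ we have $\Theta=-\Delta^4$ and $v_2\equiv6\Delta^4+3\Delta^3E_6^2+2\Delta^2E_6^4+2\Delta E_6^6$. The element $\beta_{98/55,1}$ lies outside the range of pure powers, and
$$ \varphi_{98/55,1}\equiv\Delta^{392}+5\Delta^{368}E_6^{48}+6\Delta^{367}E_6^{50}+4\Delta^{366}E_6^{52}+4\Delta^{365}E_6^{54}\pmod7. $$

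At $p=3$ we saw that $v_2\equiv\Theta$. So every invariant is a polynomial in the weight $8$ cusp form of level $2$. For $r\ge2$,
$$ f(\beta_{i/j,k})=\frac{\Theta^i}{3^k}-\frac s3\,\Theta^{i-3^{r-1}}\Bigl(\Theta^{3^{r-2}}+2\sum_{e=0}^{r-3}\Theta^{3^e}\Bigr). $$
For instance, $f(\beta_{18/11,1})=(\Theta^{18}+\Theta^{16})/3$.

\end{document}
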